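\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Si}{\Sigma}
\newcommand{\defi}{\equiv}
\newcommand{\Urm}{\mathrm{U}}
\newcommand{\Zrm}{\mathrm{Z}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{df}{Definition}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{lemma}[df]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[df]{Remark}
\newtheorem{ex}[df]{Example}

\title{The Ambrose-Singer theorem over posets\\ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which groups are the holonomy groups of connections over a poset, and
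how are they obtained from the curvature? Roberts and Ruzzi showed that
such a connection reduces to its holonomy group. We answer both questions
for every connected poset, every structure group and every principal
bundle. The restricted holonomy group is generated by the flat transports
of the curvature of an explicit family of $2$--simplices. This family has
the least possible cardinality, and the curvature can be prescribed on it
at will. A necessary and sufficient condition follows for two groups to be
the holonomy and the restricted holonomy group of a connection on a given
bundle. We extend the result to local holonomy groups and to covariant
connections. Finally we prove that, in any dimension, every weakly additive
vacuum net of von Neumann algebras on Minkowski space is generated by the
holonomies of a causal and Poincar\'e covariant connection. The connection
can be chosen continuous exactly when the net is inner continuous.
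\end{abstract}

\section{Introduction}

The observables of a gauge theory are expected to include the parallel
transports of the gauge field around loops. In algebraic quantum field
theory observables are indexed by a poset of regions, so a precise form of
this expectation calls for a notion of holonomy over a poset, and for a
knowledge of the constraints that such a holonomy obeys.\smallskip

Over a manifold the constraints are described by three classical results.
A connection reduces to its holonomy group \cite[II.7]{KN}. The Lie algebra
of this group is spanned by the parallel transports of the curvature, as
Ambrose and Singer proved \cite{AS}. Conversely, in dimension at least two,
any connected principal bundle has a connection whose holonomy is the whole
structure group, by work of Hano and Ozeki and of Nomizu \cite{HO,Nom}.
Roberts and Ruzzi \cite{RR} introduced connections over posets, and their
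analogue of the Ambrose-Singer theorem, later carried over to net bundles
in \cite{RRV}, is the first of these three statements. The purpose of this
paper is to prove the other two in a sharp form, for an arbitrary connected
poset $K$, an arbitrary group and an arbitrary bundle.\smallskip

Everything is governed by one cardinal $\nu(K)$, the number of ways of
choosing two incomparable elements of $K$ together with a common upper
bound. After recalling the definitions, we single out $\nu(K)$
$2$--simplices whose curvatures are free coordinates on the set of
connections of a bundle. Connections are thereby classified by the
homomorphisms defined on the free product of the fundamental group with a
free group of rank $\nu(K)$.\smallskip

We then come to the main results, Theorems \ref{AS} and \ref{conv}. The
restricted holonomy group is generated by these curvatures, transported
with the flat connection of the bundle, and no smaller family of simplices
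will do. Two groups $H$ and $N$ are the holonomy and the restricted holonomy
group of a connection on a bundle with monodromy group $H_z$ if, and only
if, $H=NH_z$ and $N$ is generated by the $H_z$--conjugates of at most
$\nu(K)$ elements. We deduce exactly which holonomy groups of smooth
connections survive when a manifold is replaced by a base of its topology,
and we determine the possible nets of local holonomy groups.\smallskip

In the last part we add a symmetry group. Ciolli, Ruzzi and Vasselli
\cite{CRV1} obtained causal and covariant connections from Hermitian scalar
fields. We show in Theorem \ref{HK} that no field is needed and that the
local algebras can be prescribed: every vacuum net satisfying the standard
axioms is generated by the local holonomies of such a connection.

\section{Connections over posets}
\label{A}

In this section we fix the notation and state the results of \cite{RR} that
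will be used. Definitions and numbering are those of the arXiv version of
April 2006. Throughout, $K$ is a nonempty pathwise connected poset, $G$ is a
group with identity $e$, and $\#X$ is the cardinality of a set $X$. For
$o\in K$ we put $K_o\defi\{a\in K \mid a\leq o\}$.

\paragraph{Simplices and paths :}
A \emph{$1$--simplex} is a triple $b=(o;a',a)$ with $a,a'\leq o$. It has
support $|b|=o$, faces $\partial_1b=a$ and $\partial_0b=a'$, and reverse
$\overline b=(o;a,a')$. A \emph{path} is a string $p=b_n*\cdots*b_1$ with
$\partial_0b_i=\partial_1b_{i+1}$; it runs from $\partial_1b_1$ to
$\partial_0b_n$. A \emph{$2$--simplex} $c$ consists of three $1$--simplices,
such that $\partial_0c*\partial_2c$ is a path with the same starting point
and endpoint as $\partial_1c$, and of an upper bound $|c|$ of their supports.
The common endpoint is written $\partial_{00}c$. The set of $n$--simplices is
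$\Si_n(K)$. A $1$--simplex is \emph{inflating} if
$\partial_1b\leq\partial_0b$, and a $2$--simplex is inflating if its three
faces are.

\emph{Homotopy} is the equivalence relation on paths generated by exchanging
$\partial_1c$ with $\partial_0c*\partial_2c$. We fix $a_0\in K$ and write
$\pi\defi\pi_1(K,a_0)$ for the group of homotopy classes of loops at $a_0$.
It is trivial when $K$ is upward directed. We also fix a path $p_a$ from
$a_0$ to each $a\in K$, with $p_{a_0}=(a_0;a_0,a_0)$.

\paragraph{Cocycles and connections :}
A function $u:\Si_1(K)\to G$ is extended to paths by
$u(p)\defi u(b_n)\cdots u(b_1)$. Put
\[
 w_u(c)\defi u(\partial_0c)\,u(\partial_2c)\,u(\partial_1c)^{-1},
 \qquad c\in\Si_2(K).
\]
Then $u$ is a \emph{$1$--cocycle}, or a \emph{principal bundle}, if $w_u=e$
everywhere. It is a \emph{connection} if $u(\overline b)=u(b)^{-1}$ for all
$b$ and $w_u=e$ on inflating $2$--simplices. We call $w_u$ the
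\emph{curvature} of $u$; it is the $G$--valued component of the curvature of
\cite{RR}. Cocycles are connections, called \emph{flat}, and they take equal
values on homotopic paths.

A \emph{morphism} $\fr\in(u,u')$ is a function $\fr:K\to G$ with
$\fr_{\partial_0b}\,u(b)=u'(b)\,\fr_{\partial_1b}$ for all $b$. If there is
one, $u$ and $u'$ are \emph{equivalent}. This defines the categories
$\Zrm^1(K,G)$ of cocycles and $\Urm^1(K,G)$ of connections. Any function
$\fr:K\to G$ transforms a connection $u$ into the equivalent connection
\[
 u^{\fr}(b)\defi \fr_{\partial_0b}^{-1}\,u(b)\,\fr_{\partial_1b}.
\]

For a group $Q$, let $\mathrm{Hom}(Q,G)$ be the category of homomorphisms
$Q\to G$, whose arrows are the intertwining elements of $G$. A cocycle $z$
defines a homomorphism $\rho_z([p])\defi z(p)$ on $\pi$. By
\cite[Proposition 3.8]{RR} and its proof, the functor
\begin{equation}
\label{flat}
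 \Zrm^1(K,G)\to\mathrm{Hom}(\pi,G),\qquad z\mapsto\rho_z,\quad
 \fr\mapsto\fr_{a_0},
\end{equation}
is full, faithful and surjective on objects.

By \cite[Theorem 4.8]{RR}, every connection agrees on inflating
$1$--simplices with a unique cocycle, which it is said to \emph{induce}. The
connections inducing $z$ form the set $\Urm^1(K,z)$ of connections on the
bundle $z$. We write $z_{o,a}\defi z(o;o,a)$ for $a\leq o$. The cocycle
identity gives
\begin{equation}
\label{zoa}
 z_{o',o}\,z_{o,a}=z_{o',a},\qquad z(o;a',a)=z_{o,a'}^{-1}\,z_{o,a}.
\end{equation}

\paragraph{Holonomy groups :}
The \emph{holonomy group} $H_u$ of a connection $u$ consists of the elements
$u(p)$, where $p$ is a loop at $a_0$. The homotopically trivial loops give
the \emph{restricted holonomy group} $H_u^0$, a normal subgroup of $H_u$. For
a cocycle $z$ we call $H_z=\rho_z(\pi)$ the \emph{monodromy group}. The
theorem that we shall strengthen, \cite[Theorem 4.19]{RR}, states that $u$ is
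equivalent to a connection with values in $H_u$.

\section{Classification of connections}
\label{B}

This section has two parts. In the first we show that a connection on a
given bundle amounts to a free choice of curvature on certain $2$--simplices.
In the second we compare the number of these simplices with the size of the
fundamental group.

\subsection{The curvature as a coordinate}

\begin{df}
A $1$--simplex is \textbf{transverse} if its two faces are incomparable. We
denote by $\nu(o)$ the number of unordered pairs of incomparable elements of
$K_o$, and put $\nu(K)\defi\sum_{o\in K}\nu(o)$.
\end{df}

Thus $b$ is transverse when neither $b$ nor $\overline b$ is inflating, and
then $b\neq\overline b$. We fix a set $E$ containing exactly one member of
each pair $\{b,\overline b\}$ of transverse $1$--simplices. It has $\nu(K)$
elements, $\nu(o)$ of which have support $o$.

To any $1$--simplex $b=(o;a',a)$ we attach the $2$--simplex $c_b$ given by
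\[
 |c_b|\defi o,\qquad \partial_0c_b\defi(o;o,a'),\qquad
 \partial_1c_b\defi(o;o,a),\qquad \partial_2c_b\defi b.
\]
For $u\in\Urm^1(K,z)$ we consider the curvature of $c_b$ and its flat
transport to the base point:
\begin{equation}
\label{kappa}
 \kappa_u(b)\defi w_u(c_b)=z_{o,a'}\,u(b)\,z_{o,a}^{-1},\qquad
 t_u(b)\defi z(p_o)^{-1}\,\kappa_u(b)\,z(p_o).
\end{equation}

\begin{prop}
\label{coord}
Let $z,z'\in\Zrm^1(K,G)$.\\
(a) Each of the maps $u\mapsto\kappa_u|_E$ and $u\mapsto t_u|_E$ is a
bijection from $\Urm^1(K,z)$ onto the set of all functions $E\to G$.\\
(b) Let $u\in\Urm^1(K,z)$ and $u'\in\Urm^1(K,z')$. Then $\fr\in(u,u')$ if,
and only if, $\fr\in(z,z')$ and
$\fr_{|b|}\,\kappa_u(b)\,\fr_{|b|}^{-1}=\kappa_{u'}(b)$ for all $b\in E$.
\end{prop}
\begin{proof}
(a) By (\ref{zoa}) and (\ref{kappa}), $\kappa_u(b)=e$ exactly when
$u(b)=z(b)$. Using also $u(\overline b)=u(b)^{-1}$, we get
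\begin{equation}
\label{odd}
 \kappa_u(\overline b)=\kappa_u(b)^{-1},\qquad
 \kappa_u(b)=e\ \mbox{ if $b$ is not transverse}.
\end{equation}
So $\kappa_u|_E$ determines $\kappa_u$, and hence $u$. Conversely, any
function $\kappa:E\to G$ has a unique extension to $\Si_1(K)$ with the
properties (\ref{odd}). Define
\begin{equation}
\label{inverse}
 u(b)\defi z_{o,a'}^{-1}\,\kappa(b)\,z_{o,a},\qquad b=(o;a',a).
\end{equation}
Then $u(\overline b)=u(b)^{-1}$, and $u=z$ on inflating $1$--simplices, so
that $w_u=w_z=e$ on inflating $2$--simplices. Therefore $u\in\Urm^1(K,z)$ and
$\kappa_u=\kappa$. The claim for $t_u$ follows, since $t_u(b)$ is the
conjugate of $\kappa_u(b)$ by an element independent of $u$.

(b) If $\fr\in(u,u')$, then $\fr_o\,z_{o,a}=z'_{o,a}\,\fr_a$ whenever
$a\leq o$, so $\fr\in(z,z')$ by (\ref{zoa}). For any $\fr\in(z,z')$ and
$b=(o;a',a)$ we have
\[
 \fr_o\,\kappa_u(b)\,\fr_o^{-1}
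 =z'_{o,a'}\,\big(\fr_{a'}\,u(b)\,\fr_a^{-1}\big)\,(z'_{o,a})^{-1}.
\]
This equals $\kappa_{u'}(b)$ exactly when
$\fr_{a'}\,u(b)\,\fr_a^{-1}=u'(b)$. By (\ref{odd}), equality on $E$ implies
equality on $\Si_1(K)$.
\end{proof}

Let $F(E)$ be the free group on $E$. For $u\in\Urm^1(K,z)$, let $\rho_u$ be
the homomorphism from the free product $\pi*F(E)$ to $G$ which equals
$\rho_z$ on $\pi$ and $t_u$ on $E$. The equivalence (\ref{flat}) now extends
to all connections.

\begin{cor}
\label{class}
The assignments $u\mapsto\rho_u$ and $\fr\mapsto\fr_{a_0}$ define an
equivalence of categories $\Urm^1(K,G)\to\mathrm{Hom}(\pi*F(E),G)$ which is
surjective on objects.
\end{cor}
\begin{proof}
If $\fr\in(z,z')$, then $\fr_o=z'(p_o)\,\fr_{a_0}\,z(p_o)^{-1}$. So the
condition in Proposition \ref{coord}(b) reads
$\fr_{a_0}\,t_u(b)\,\fr_{a_0}^{-1}=t_{u'}(b)$ for $b\in E$. The bijection
$(z,z')\to(\rho_z,\rho_{z'})$ given by (\ref{flat}) therefore restricts to a
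bijection $(u,u')\to(\rho_u,\rho_{u'})$. Surjectivity on objects follows from
that of (\ref{flat}) and from Proposition \ref{coord}(a).
\end{proof}

\begin{oss}
The idea of altering a cocycle on transverse simplices comes from
\cite[Section 4.4]{RR}, and free groups generated by $1$--simplices appear in
\cite{CRV1}. Proposition \ref{coord} shows that a bundle has a nonflat
connection if, and only if, $G$ is nontrivial and $\nu(K)>0$. This amends
\cite[Theorem 4.17]{RR}, where total order is presented as the only
obstruction coming from the poset. Indeed, the three-element poset with a
least element and two maximal ones has $\nu(K)=0$.
\end{oss}

\subsection{Transverse simplices and the fundamental group}

The two factors of $\pi*F(E)$ are related: the rank of the second bounds that
of the first.

\begin{lemma}
\label{rank}
If $\nu(K)$ is infinite, then $\#\pi\leq\nu(K)$. If $\nu(K)$ is finite, then
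$\pi$ is generated by at most $\max\{\nu(K)-1,0\}$ elements.
\end{lemma}
\begin{proof}
Take $z\in\Zrm^1(K,\pi)$ with $\rho_z$ the identity. The elements $z_{o,a}$
generate $\pi$, and this remains true if $z$ is replaced by any $z^\fr$. We
use this freedom to make most of them trivial.

Let $D\defi\{a\in K\mid\nu(a)=0\}$, the set of those $a$ for which $K_a$ is
totally ordered. It is closed under passing to smaller elements, and
$\#(K\setminus D)\leq\nu(K)$. Having a common lower bound is an equivalence
relation on $D$, because two lower bounds of the same element of $D$ are
comparable. In each equivalence class $C$ choose an element $r$, and put
\[
 \fr_a\defi z_{a,m}\,z_{r,m}^{-1},\qquad a\in C,\quad m\leq a,r.
\]
Any two choices of $m$ are comparable, so by (\ref{zoa}) $\fr_a$ does not
depend on $m$, and $z_{a',a}\,\fr_a=\fr_{a'}$ for $a\leq a'$ in $D$. Extend
$\fr$ by $e$ and replace $z$ by $z^\fr$. Now $z_{a',a}=e$ for $a\leq a'$ in
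$D$. Consequently, for any $o\in K$, the element $z_{o,a}$ is the same for all
$a\in C\cap K_o$. We call it $z_{o,C}$. Elements of different classes are
incomparable, so at most $\nu(o)+1$ classes meet $K_o$.

Every nontrivial $z_{o,a}$ has $o\notin D$, and either $a\notin D$ or it is
one of the $z_{o,C}$. When $\nu(K)$ is infinite this leaves at most $\nu(K)$
values, which proves the first assertion.

Let $\nu(K)$ be finite. Each $K_o$ meets $D$, for otherwise it would be
finite and its minimal elements would lie in $D$. Choose a class $C(o)$
meeting $K_o$, and put $\fr_o\defi z_{o,C(o)}$. This function is trivial on
$D$, and for $o\leq o'$ we have
\[
 z^\fr_{o',o}=z_{o',C(o')}^{-1}\,z_{o',o}\,z_{o,C(o)}
 =z_{o',C(o')}^{-1}\,z_{o',C(o)}.
\]
Hence $\pi$ is generated by the elements $z_{o,C(o)}^{-1}\,z_{o,C}$, where
$C$ meets $K_o$ and $C\neq C(o)$. There are at most $\nu(K)$ such pairs
$(o,C)$. If there is none, $\pi$ is trivial. If $(o_1,C_1)$ is one, then
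$o_1\notin D$. Before forming these generators, transform $z$ by the function
equal to $z_{o_1,C_1}^{-1}\,z_{o_1,C(o_1)}$ on $C_1$ and to $e$ elsewhere. The
cocycle stays trivial on $D$, and the generator indexed by $(o_1,C_1)$ becomes
$e$.
\end{proof}

\section{Holonomy}
\label{C}

We first compute the holonomy groups of a connection from its curvature. We
then determine which groups occur, and compare the answer with the smooth
theory. The section ends with the corresponding results for local holonomy.

\subsection{The Ambrose-Singer theorem}

The key observation is that flat transport is a special case of transport by
$u$. Given a path $p$, let $p^\flat$ be the path obtained by replacing each of
its $1$--simplices $(o;a',a)$ by $(o;a',o)*(o;o,a)$. By (\ref{zoa}),
\begin{equation}
\label{bemolle}
 u(p^\flat)=z(p),\qquad u\in\Urm^1(K,z).
\end{equation}

\begin{teo}
\label{AS}
Let $z\in\Zrm^1(K,G)$ and $u\in\Urm^1(K,z)$.\\
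(a) The restricted holonomy group $H_u^0$ is generated by the elements
\begin{equation}
\label{gens}
 m\,t_u(b)\,m^{-1},\qquad m\in H_z,\quad b\in E.
\end{equation}
It is also generated by the elements $u(p)^{-1}\,w_u(c)\,u(p)$, where
$c\in\Si_2(K)$ and $p$ is a path from $a_0$ to $\partial_{00}c$.\\
(b) $H_u=H_u^0\,H_z$, and $u(p)\in H_u^0\,z(p)$ for every loop $p$ at
$a_0$.\\
(c) $u$ is equivalent to a connection with values in $H_u$, whose curvature
takes values in $H_u^0$ and whose induced cocycle takes values in $H_z$.
\end{teo}
\begin{proof}
Let $N$ and $N'$ be the groups generated by the first and the second family in
(a). Note that $H_z$ normalizes $N$.

For a $2$--simplex $c$, the loop
$\ell\defi\partial_0c*\partial_2c*\overline{\partial_1c}$ is homotopically
trivial, and $u(p)^{-1}\,w_u(c)\,u(p)=u(\overline p*\ell*p)$. So
$N'\subseteq H_u^0$. Next let $m=z(q)$, with $q$ a loop at $a_0$, and put
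$p\defi(p_{|b|}*\overline q)^\flat$. By (\ref{bemolle}),
$u(p)=z(p_{|b|})\,m^{-1}$, whence
\[
 m\,t_u(b)\,m^{-1}=u(p)^{-1}\,w_u(c_b)\,u(p).
\]
Moreover $m=u(q^\flat)$. We have shown that
\begin{equation}
\label{half}
 N\subseteq N'\subseteq H_u^0,\qquad H_z\subseteq H_u.
\end{equation}

For the reverse inclusions put $\fr_a\defi z(p_a)$. The connection $u^\fr$
induces $z^\fr$, and
\[
 z^\fr(b)=z(\overline{p_{\partial_0b}}*b*p_{\partial_1b})\in H_z,\qquad
 \kappa_{u^\fr}(b)=t_u(b),\qquad b\in\Si_1(K).
\]
By (\ref{odd}), $t_u(b)\in N$ for every $1$--simplex $b=(o;a',a)$. Hence
\[
 u^\fr(b)=(z^\fr_{o,a'})^{-1}\,t_u(b)\,z^\fr_{o,a}\in N\,z^\fr(b).
\]
So $u^\fr$ takes values in the group $NH_z$ and agrees with $z^\fr$ modulo its
normal subgroup $N$. It follows that $w_{u^\fr}$ takes values in $N$, and that
$u^\fr(p)\in N\,z^\fr(p)$ for every path $p$. As $\fr_{a_0}=e$, for a loop at
$a_0$ this says $u(p)\in N\,z(p)$. Thus $H_u\subseteq NH_z$. If the loop is
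homotopically trivial, then $z(p)=e$, and so $H_u^0\subseteq N$. Together with
(\ref{half}) this proves (a) and (b), and $u^\fr$ has the properties listed in
(c).
\end{proof}

In the terms of Corollary \ref{class}, $H_u$ is the image of $\rho_u$, and
$H_u^0$ is the image of the normal closure of $F(E)$. The first clause of (c)
is the theorem of Roberts and Ruzzi.

Statement (a) involves the curvature of $\nu(K)$ simplices. This number cannot
be lowered for any poset, whatever transports are allowed.

\begin{prop}
\label{optimal}
Let $X\subseteq\Si_2(K)$ with $\#X<\nu(K)$. There is a connection $u$ with
values in $\mathbb{Z}_2$ such that $w_u$ is trivial on $X$ and
$H_u^0=\mathbb{Z}_2$.
\end{prop}
\begin{proof}
Let $V$ be the vector space over $\mathbb{Z}_2$ with basis $E$. By Proposition
\ref{coord}, connections inducing the trivial cocycle correspond to linear
functionals on $V$. The curvature of $c$ is the value of the functional on a
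vector $v_c$, the sum of the representatives in $E$ of the transverse faces of
$c$. The vectors $v_c$ with $c\in X$ are too few to span $V$, so a nonzero
functional vanishes on all of them. For the corresponding connection,
$H_u^0=\mathbb{Z}_2$ by Theorem \ref{AS}(a).
\end{proof}

\begin{oss}
The second family in Theorem \ref{AS}(a) is the literal counterpart of
\cite{AS}, and reflects the classical factorization of contractible loops into
lassos \cite{KN}; see \cite{Kock} for a combinatorial treatment of the smooth
theorem. What is special to posets is the inclusion $H_z\subseteq H_u$, and
the existence of a generating family of curvatures subject to no constraint.
These two facts make an exact converse possible.
\end{oss}

\subsection{Existence of connections with given holonomy}

\begin{teo}
\label{conv}
Let $z\in\Zrm^1(K,G)$, and let $H$ and $N$ be subgroups of $G$. There is a
connection $u\in\Urm^1(K,z)$ with $H_u=H$ and $H_u^0=N$ if, and only if,
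\begin{itemize}
\item[(i)] $N$ is generated by the $H_z$--conjugates of a set of at most
$\nu(K)$ elements;
\item[(ii)] $H=N\,H_z$.
\end{itemize}
\end{teo}
\begin{proof}
The conditions are necessary by Theorem \ref{AS}. Conversely, let $X$ be a set
as in (i). Choose $t:E\to X\cup\{e\}$ whose image contains $X$. By Proposition
\ref{coord} there is $u\in\Urm^1(K,z)$ with $t_u|_E=t$. Theorem \ref{AS} gives
$H_u^0=N$ and $H_u=NH_z=H$.
\end{proof}

We spell out the two cases, according as $\nu(K)$ is finite or not.

\begin{cor}
\label{finite}
Let $\nu(K)=n$ with $1\leq n<\infty$. The holonomy groups of the connections
on $z$ are the subgroups of $G$ generated by $H_z$ and at most $n$ further
elements. Each of them is generated by at most $2n-1$ elements, and for every
$n$ there are a poset and a connection attaining this bound.
\end{cor}
\begin{proof}
The description follows from Theorem \ref{conv}, and the bound from Lemma
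\ref{rank}. Let $K$ consist of two minimal elements, both lying below each of
$n$ maximal ones. Then $\nu(K)=n$, and $\pi$ is the fundamental group of the
complete bipartite graph on $2+n$ vertices, which is free of rank $n-1$. By
Corollary \ref{class} there is a connection for which $\rho_u$ is the identity
of $\pi*F(E)$. Its holonomy group is free of rank $2n-1$.
\end{proof}

By Theorem \ref{AS}(b), a connection defines a surjective homomorphism
\[
 \phi_u:\pi\to H_u/H_u^0,\qquad \phi_u([p])\defi u(p)\,H_u^0.
\]

\begin{cor}
\label{infinite}
Let $\nu(K)$ be infinite, and let $N$ be a normal subgroup of a group
$H\subseteq G$.\\
(a) There is $u\in\Urm^1(K,z)$ with $(H_u,H_u^0)=(H,N)$ if, and only if,
$H=NH_z$ and $\#H\leq\nu(K)$.\\
(b) Let $\phi:\pi\to H/N$ be a surjective homomorphism. There is
$u\in\Urm^1(K,G)$ with $(H_u,H_u^0,\phi_u)=(H,N,\phi)$ if, and only if,
$\#H\leq\nu(K)$ and $\phi$ lifts to a homomorphism $\pi\to H$.
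\end{cor}
\begin{proof}
(a) By Lemma \ref{rank}, $\pi*F(E)$ has cardinality $\nu(K)$, so
$\#H_u\leq\nu(K)$. Conversely, under the stated conditions $H_z$ normalizes
$N$, and $N$ itself serves as the set in Theorem \ref{conv}(i).

(b) If $u$ induces $z$, then $\rho_z$ lifts $\phi_u$ by Theorem \ref{AS}(b).
Conversely, a lift of $\phi$ equals $\rho_z$ for some cocycle $z$, and
$H=NH_z$ because $\phi$ is surjective. The connection given by (a) has
$\phi_u=\phi$, again by Theorem \ref{AS}(b).
\end{proof}

\paragraph{Bases of manifolds :}
Let $M$ be a connected manifold of positive dimension. By a \emph{base} of $M$
we mean a base $K$ of its topology consisting of nonempty, connected and
simply connected open sets, ordered by inclusion. Then $\pi\cong\pi_1(M)$ by
\cite[Theorem 2.18]{Ruz}. If $a\subsetneq o$, pick $x\in o\setminus a$ and
$y\in a$. Any $a'\in K$ with $x\in a'\subseteq o\setminus\{y\}$ is
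incomparable with $a$. Since $K_o$ is infinite, it follows that
\begin{equation}
\label{base}
 \nu(o)=\#K_o,\qquad \nu(K)=\#K.
\end{equation}
Suppose that $K$ has the cardinality of the continuum, and that $G$ is a
second countable Lie group. The cardinality conditions in Corollary
\ref{infinite} are then void. In particular, every bundle over $K$ has a
connection with $H_u^0=H_u=G$, even when $M$ has dimension one.

A smooth connection on a principal $G$--bundle over $M$ also has a holonomy
group $H$, a restricted holonomy group $H^0$ and a surjection
$\pi_1(M)\to H/H^0$. By Corollary \ref{infinite}(b), \emph{these data come
from a connection over $K$ if, and only if, the surjection lifts to $H$}. This
always holds when $H$ is connected or $\pi_1(M)$ is free, but it can fail.

\begin{ex}
Let $\mathbb{T}$ be the diagonal subgroup of $SU(2)$ and $H$ its normalizer.
The horizontal spaces of the Hopf connection on $SU(2)\to SU(2)/\mathbb{T}$
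are invariant under right multiplication by $H$. So they define a connection
on the principal $H$--bundle $SU(2)\to SU(2)/H=\mathbb{RP}^2$. It is not flat,
so its restricted holonomy group is $\mathbb{T}$. The total space is
connected, so its holonomy group is $H$. Every element of
$H\setminus\mathbb{T}$ has order four, whereas
$\pi_1(\mathbb{RP}^2)=\mathbb{Z}_2$. Hence no connection over a base of
$\mathbb{RP}^2$ has $(H_u,H_u^0)=(H,\mathbb{T})$.
\end{ex}

\subsection{Local holonomy}

In quantum field theory one needs to know where a loop is localized. This
leads to the following refinement of the holonomy group.

\begin{df}
The \textbf{local holonomy group} $L_u(o)$ of a connection $u$ at $o\in K$ is
the group of the elements $u(p)$, where $p$ is a loop of $K_o$ based at $o$.
Given a cocycle $z$, a \textbf{$z$--net} is a family of subgroups
$L(o)\subseteq G$ such that $z_{o,a}\,L(a)\,z_{o,a}^{-1}\subseteq L(o)$
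whenever $a\leq o$.
\end{df}

\begin{teo}
\label{local}
Let $z\in\Zrm^1(K,G)$.\\
(a) For $u\in\Urm^1(K,z)$, the group $L_u(o)$ is generated by the elements
$z_{o,|b|}\,\kappa_u(b)\,z_{o,|b|}^{-1}$ with $b\in E$ and $|b|\leq o$. In
particular $L_u$ is a $z$--net.\\
(b) A $z$--net $L$ equals $L_u$ for some $u\in\Urm^1(K,z)$ if, and only if,
there are sets $X_o\subseteq G$ with $\#X_o\leq\nu(o)$ such that each $L(o)$
is generated by the sets $z_{o,a}\,X_a\,z_{o,a}^{-1}$, $a\leq o$.\\
(c) If $K$ has no infinite strictly descending sequence, this condition holds
if, and only if, each $L(o)$ is generated by the groups
$z_{o,a}\,L(a)\,z_{o,a}^{-1}$, $a<o$, and at most $\nu(o)$ further
elements.\\
(d) If $K$ is a base of a manifold, it holds if, and only if,
$\#L(o)\leq\#K_o$ for every $o$.
\end{teo}
\begin{proof}
(a) Apply Theorem \ref{AS} to the restriction of $u$ to $K_o$, with base point
$o$ and paths $p_a=(o;a,o)$. The monodromy group is trivial because $K_o$ is
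directed, and $z(p_a)=z_{o,a}^{-1}$.

(b) Given $u$, take $X_o=\{\kappa_u(b)\mid b\in E,\ |b|=o\}$. Conversely, by
Proposition \ref{coord} we can choose $u$ so that, for every $o$, this set
lies between a prescribed $X_o$ and $X_o\cup\{e\}$.

(c) Necessity follows from (b). For sufficiency let $X_o$ be the set of
further elements, and verify (b) by well-founded induction on $o$, using
(\ref{zoa}).

(d) By (\ref{base}), the union of the sets in (b) has at most $\#K_o$
elements, and this cardinal is infinite. For the converse take $X_o=L(o)$.
\end{proof}

\section{Covariant connections}
\label{D}

We now ask for connections with given local holonomy that also respect a
symmetry of the poset. The only new constraints come from the stabilizers of
transverse simplices. We describe them in general, find the dimensions in
which they matter for Minkowski space, and prove that they are never an
obstruction for a net of observables.

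\subsection{Symmetries and curvature}

Let a group $S$ act on $K$ by order automorphisms. A \emph{lift} of the action
to a cocycle $z$ is a family $\lambda_s(a)\in G$, for $s\in S$ and $a\in K$,
such that
\[
 \lambda_{ss'}(a)=\lambda_s(s'a)\,\lambda_{s'}(a),\qquad
 z(sb)=\lambda_s(\partial_0b)\,z(b)\,\lambda_s(\partial_1b)^{-1}.
\]
We fix a lift. A connection $u\in\Urm^1(K,z)$ is \emph{covariant} if the
second equation holds with $u$ in place of $z$. A $z$--net is \emph{covariant}
if $L(so)=\lambda_s(o)\,L(o)\,\lambda_s(o)^{-1}$.

The group $S\times\mathbb{Z}_2$ acts on the transverse $1$--simplices, the
second factor by reversal. Orbits of simplices will refer to this action. A
transverse simplex is \emph{regular} if its stabilizer is trivial. An element
$g\in G$ is \emph{admissible} for $b$ if
$\lambda_s(|b|)\,g\,\lambda_s(|b|)^{-1}$ equals $g$ whenever $sb=b$, and
equals $g^{-1}$ whenever $sb=\overline b$. Part (a) below is a counterpart of
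Wang's description of invariant connections \cite{Wang}.

\begin{prop}
\label{wang}
(a) Choose one transverse simplex in each orbit. Restriction of $\kappa_u$ is
a bijection from the covariant connections on $z$ onto the functions assigning
an admissible element to each chosen simplex.\\
(b) Let $L$ be a covariant $z$--net. Assume that, for every $o$, the regular
simplices with support $o$ belong to at least $\#L(o)$ distinct orbits. Then
$L=L_u$ for a covariant $u\in\Urm^1(K,z)$.
\end{prop}
\begin{proof}
(a) For $b=(o;a',a)$, the definition of a lift gives
\[
 \kappa_u(sb)=\lambda_s(o)\,z_{o,a'}\,
 \big(\lambda_s(a')^{-1}\,u(sb)\,\lambda_s(a)\big)\,
 z_{o,a}^{-1}\,\lambda_s(o)^{-1}.
\]
So $u$ is covariant exactly when
$\kappa_u(sb)=\lambda_s(|b|)\,\kappa_u(b)\,\lambda_s(|b|)^{-1}$ for all $s$
and all transverse $b$. Let $S\times\mathbb{Z}_2$ act on pairs $(b,g)$, with
$b$ transverse and $g\in G$, by
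\[
 (b,g)\mapsto\big(sb,\ \lambda_s(|b|)\,g\,\lambda_s(|b|)^{-1}\big),\qquad
 (b,g)\mapsto(\overline b,\,g^{-1}).
\]
By Proposition \ref{coord}, covariant connections correspond to equivariant
sections of the projection $(b,g)\mapsto b$. Such a section is specified by
one value over each chosen simplex, subject only to being fixed by the
stabilizer. This is admissibility.

(b) Choose the simplices in (a) so that their supports lie in a set of
representatives of the $S$--orbits of $K$. For each such representative $o$,
map the chosen regular simplices with support $o$ onto $L(o)$, and send the
other chosen simplices to $e$. These values are admissible. By covariance of
$L$, the resulting connection satisfies $\{\kappa_u(b)\mid |b|=o\}=L(o)$ for
every $o\in K$. Theorem \ref{local}(a) gives $L_u=L$.
\end{proof}

\subsection{The poset of double cones}

From now on $K$ is the poset of open double cones in Minkowski space
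$\mathbb{R}^{1+d}$, $d\geq1$, with $x^2=(x^0)^2-|\mathbf{x}|^2$, and $S$ is
the proper orthochronous Poincar\'e group $\cP$. Every double cone $o$ is a
transform of
\[
 o_r\defi\{x \mid |x^0|+|\mathbf{x}|<r\}
\]
for a unique \emph{radius} $r=r(o)$. The stabilizer of $o_r$ is the rotation
group $R\defi SO(d)$. We topologize $K$ by the positions of the two tips, and
$\Si_1(K)$ as a subset of $K^3$. The function
\[
 \theta(b)\defi\frac{r(\partial_0b)-r(\partial_1b)}{r(|b|)}
\]
is continuous and $\cP$--invariant, and $\theta(\overline b)=-\theta(b)$.

As $K$ is directed, every cocycle is equivalent to the trivial one $\imath$.
We work on $\imath$, with the lift $\lambda_s(a)=\Gamma(s)$ given by a
homomorphism $\Gamma:\cP\to G$. Then $\kappa_u=u$, so $L_u(o)$ is generated by
the $u(b)$ with $|b|\subseteq o$. An $\imath$--net is just an increasing
family of subgroups.

\begin{prop}
\label{six}
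If $d\leq5$, then for any $G$ and $\Gamma$, every covariant $\imath$--net of
groups of cardinality at most $2^{\aleph_0}$ is the net of local holonomy
groups of a covariant connection on $\imath$. This is false for every
$d\geq6$.
\end{prop}
\begin{proof}
Let $d\leq5$. Consider the pairs of double cones whose closures are disjoint
and contained in $o_r$, whose radii differ, and such that the spatial parts of
their four tips span a subspace of dimension $\min\{4,d\}$. They form a
nonempty open subset of $K^2$, and they define transverse simplices with
support $o_r$. An element of $\cP$ sending such a simplex to itself or to its
reverse is a rotation. It cannot exchange the faces, so it fixes the four
tips. Since $\min\{4,d\}\geq d-1$, it is the identity. These simplices are
therefore regular. The function $|\theta|$ is constant on orbits and takes
$2^{\aleph_0}$ values on them, so Proposition \ref{wang}(b) applies.

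Let $d\geq6$. Four vectors of $\mathbb{R}^d$ are always fixed by a copy of
$SO(2)$, so every $1$--simplex is fixed by an infinite subgroup of $\cP$. Let
$A$ be the free Abelian group on the set $\cP$, with $\cP$ acting by left
translation. Take $G=A\rtimes\cP$, let $\Gamma$ be the inclusion, and put
$L(o)=A$ for all $o$. No nonzero element of $A$ has an infinite stabilizer. So
a covariant connection with values in $A$ is trivial, and $L$ does not occur.
\end{proof}

In particular, in spacetime dimension at most six, the \emph{full} unitary
groups of any covariant net of von Neumann algebras on a separable Hilbert
space are the local holonomy groups of a covariant connection. The connection
so obtained has no regularity. We next treat continuity and higher dimensions
together.

\subsection{Nets of observables}

By a \emph{vacuum net} we mean a family of von Neumann algebras $\cA(o)$,
$o\in K$, on a separable Hilbert space $\cH$, together with a strongly
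continuous unitary representation $\Gamma$ of $\cP$, satisfying the usual
axioms \cite{Haag}:
\begin{itemize}
\item[(i)] $\cA(a)\subseteq\cA(o)$ if $a\subseteq o$, and $\cA(a)$ commutes
with $\cA(o)$ if $a$ and $o$ are spacelike separated;
\item[(ii)] $\alpha_s(\cA(o))=\cA(so)$, where
$\alpha_s(X)\defi\Gamma(s)X\Gamma(s)^*$;
\item[(iii)] the translations have spectrum in the closed forward cone, and
their invariant vectors are the multiples of a $\Gamma$--invariant unit vector
$\Omega$;
\item[(iv)] the translates of any $\cA(o)$ generate the algebra of all bounded
operators on $\cH$ (weak additivity and irreducibility).
\end{itemize}
The net is \emph{inner continuous} if each $\cA(o_r)$ is generated by the
$\cA(o_{r'})$ with $r'<r$. We take for $G$ the unitary group of $\cH$. A
connection is \emph{causal} if $u(b)$ and $u(b')$ commute whenever $|b|$ and
$|b'|$ are spacelike separated.

Let $\cA_0(o)$ be the algebra of the elements of $\cA(o)$ fixed by the whole
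stabilizer of $o$. We shall take the values of the connection in these
algebras, so the essential point is to show that they generate the net. We
begin with a known form of the Reeh-Schlieder theorem \cite{RS,Bor}, whose
proof we recall. A vector has \emph{bounded energy} if it lies in the spectral
subspace of the energy for a bounded interval.

\begin{lemma}
\label{RS}
Let $\Psi=(\psi_1,\ldots,\psi_n)\in\cH^n$ have linearly independent components
of bounded energy, and let operators act componentwise on $\cH^n$.\\
(a) Let $\cY$ be a set of bounded operators and $U$ a nonempty open set of
translations. The closed span of the vectors
$\alpha_{x_1}(Y_1)\cdots\alpha_{x_k}(Y_k)\Psi$, with $k\geq0$, $Y_i\in\cY$ and
$x_i\in U$, does not depend on $U$.\\
(b) $\cA(a)\Psi$ is dense in $\cH^n$ for every $a\in K$.\\
(c) If $X_1,\ldots,X_n\in\cA(o)$ and $\sum_jX_j\psi_j=0$, then all the $X_j$
vanish.
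\end{lemma}
\begin{proof}
(a) Put $\xi_1=x_1$ and $\xi_i=x_i-x_{i-1}$. The scalar product of
$\eta\in\cH^n$ with the vector in question is
\[
 \big\langle\eta,\ \Gamma(\xi_1)Y_1\cdots\Gamma(\xi_k)Y_k\,
 \Gamma(-\xi_1-\cdots-\xi_k)\Psi\big\rangle.
\]
By (iii), $x\mapsto\Gamma(x)\Psi$ is entire, and the displayed function is the
continuous boundary value of a function holomorphic where all the
$\mathrm{Im}\,\xi_i$ lie in the open forward cone. If it vanishes on a nonempty
real open set, it vanishes identically, by the edge of the wedge theorem
\cite[Section 2-5]{SW}. So the orthogonal complement of the span does not
depend on $U$.

(b) Apply (a) to $\cY=\cA(a_1)$, with $a_1+U\subseteq a$. By (iv), the
$*$--algebra generated by all the translates of $\cY$ is strongly dense in the
bounded operators, and these map $\Psi$ onto $\cH^n$.

(c) Take $a$ spacelike to $o$. Then $\sum_jX_jZ\psi_j=0$ for all $Z\in\cA(a)$,
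and (b) applies.
\end{proof}

In particular $\Omega$ is cyclic and separating for each $\cA(o)$. The next
lemma adapts to rotations an argument familiar for compact gauge groups
\cite{DHR}.

\begin{lemma}
\label{spectrum}
Let $d\geq2$, and let $\cN\subseteq\cA(o_r)$ be a von Neumann algebra stable
under $R$. Assume that the closure $\cH_0$ of $\cN\Omega$ is stable under
translations and differs from $\mathbb{C}\Omega$. Then every irreducible
representation of $R$ occurs on a subspace of $\cH_0$ consisting of vectors of
bounded energy. Moreover $\cH_0$ contains an $R$--invariant vector which is
not a multiple of $\Omega$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of classes of irreducible representations of $R$
occurring in $\cH_0$. The spectral projections of the energy preserve $\cH_0$
and commute with $\Gamma(R)$. So each member of $\Lambda$ occurs on vectors of
bounded energy. The map $\cN\ni X\mapsto X\Omega\in\cH_0$ is injective and
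equivariant, and has dense range. It intertwines the projections onto isotypic
components, which are given by integrals over $R$ and so preserve $\cN$. Hence
$\Lambda$ is also the set of classes occurring on finite dimensional subspaces
of $\cN$. Taking adjoints, we see that $\Lambda$ is closed under conjugation.

Let $V\subseteq\cN$ and $W\subseteq\cH_0$ be finite dimensional and stable
under $R$, with $W$ consisting of vectors of bounded energy. The equivariant
map
\begin{equation}
\label{tensor}
 V\otimes W\ni X\otimes\psi\mapsto X\psi\in\cH_0
\end{equation}
is injective by Lemma \ref{RS}(c). So $\Lambda$ contains all the irreducible
components of the tensor product of any two of its members.

We claim that $R$ acts faithfully on $\cH_0$. Suppose that a rotation $g\neq1$
acts trivially. Then so do the translations $gx-x$, which form a nonzero
spatial subspace, and so do all their rotations. Thus all spatial translations
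act trivially, and $\cH_0$ lies in the spectral subspace of the time axis in
momentum space. The open positive half of this axis has spectral projection
zero. Indeed, its Lorentz transforms are uncountably many disjoint rays, whose
projections are unitarily equivalent and mutually orthogonal, and $\cH$ is
separable. By (iii) we get $\cH_0=\mathbb{C}\Omega$, a contradiction.

The matrix coefficients of the members of $\Lambda$ therefore span a unital
$*$--algebra of functions separating the points of $R$. By the
Stone-Weierstrass theorem and the orthogonality relations, $\Lambda$ contains
every class. Finally, take $V$ and $W$ carrying nontrivial, mutually conjugate
irreducible representations. The space
$(\mathbb{C}1\oplus V)\otimes(\mathbb{C}\Omega\oplus W)$ contains two
independent invariant vectors, and it embeds in $\cH_0$ by (\ref{tensor}).
\end{proof}

\begin{prop}
\label{scalars}
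In a vacuum net, each $\cA(o)$ is generated by the algebras $\cA_0(a)$ with
$a\subseteq o$.
\end{prop}
\begin{proof}
We may assume that $o=o_r$, that $d\geq2$ and that $\cH\neq\mathbb{C}\Omega$.
Let $\cB\subseteq\cA(o)$ be the von Neumann algebra generated by the
$\cA_0(a)$ with $a\subseteq o$.

We first construct a subalgebra of $\cB$ to which Lemma \ref{spectrum}
applies. Put $\cY\defi\cA_0(o_{r/2})$. Since $\Omega$ is cyclic for
$\cA(o_{r/2})$, averaging over $R$ shows that $\cY\Omega$ is dense in the
space of $R$--invariant vectors. By Lemma \ref{spectrum}, applied to $\cA(o)$,
this space is larger than $\mathbb{C}\Omega$. Let $\cN$ be the von Neumann
algebra generated by
\[
 \alpha_x(\cY)=\cA_0(o_{r/2}+x),\qquad x\in o_{r/2}.
\]
It is stable under $R$, and it lies in $\cB$ because $o_{r/2}+x\subseteq o_r$.
The closure $\cH_0$ of $\cN\Omega$ contains $\cY\Omega$, and it is stable under
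translations by Lemma \ref{RS}(a). So $\cN$ satisfies the hypotheses of Lemma
\ref{spectrum}.

Now let $X_1,\ldots,X_n\in\cA(o)$ transform under an irreducible unitary
representation $\tau$ of $R$, and choose linearly independent vectors
$\psi_1,\ldots,\psi_n\in\cH_0$ of bounded energy transforming under its
conjugate:
\[
 \alpha_g(X_i)=\sum_j\tau_{ji}(g)\,X_j,\qquad
 \Gamma(g)\psi_i=\sum_j\overline{\tau_{ji}(g)}\,\psi_j,\qquad g\in R.
\]
Let $T\in\cB'$ and $Y\in\cN$. The average $\int_R\alpha_g(X_1Y)\,dg$, taken
with the normalized Haar measure, lies in $\cA_0(o)\subseteq\cB$. Each
$\alpha_g(Y)$ lies in $\cB$ too. Therefore
\[
 \int_R\,[T,\alpha_g(X_1)]\ \alpha_g(Y)\,dg=0.
\]
Apply this operator to $Z\Omega$, where $Z\in\cA(a)$ and $a$ is spacelike to
$o$. As $Z$ commutes with $\alpha_g(Y)$, we obtain
\[
 \int_R\,[T,\alpha_g(X_1)]\ Z\,\Gamma(g)\,\psi\,dg=0
\]
for $\psi=Y\Omega$, and hence by continuity for every $\psi\in\cH_0$. For
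$\psi=\psi_1$ the orthogonality relations turn this into
\[
 \sum_j\,[T,X_j]\ Z\psi_j=0,\qquad Z\in\cA(a).
\]
By Lemma \ref{RS}(b), $[T,X_j]=0$ for every $j$. Thus $X_j\in\cB''=\cB$. By
the Peter-Weyl theorem, the members of such families $X_1,\ldots,X_n$ span a
weakly dense subspace of $\cA(o)$. So $\cB=\cA(o)$.
\end{proof}

We can now prove the converse of the Ambrose-Singer theorem for nets of
observables.

\begin{teo}
\label{HK}
Let $\cA$ be a vacuum net on $\mathbb{R}^{1+d}$, $d\geq1$. There is a causal
and covariant connection $u\in\Urm^1(K,\imath)$, with values in the unitary
group of $\cH$, such that
\[
 L_u(o)''=\cA(o),\qquad o\in K.
\]
There is a strongly continuous connection with these properties if, and only
if, $\cA$ is inner continuous.
\end{teo}
\begin{proof}
Since $\cH$ is separable, for each $r>0$ we can choose a sequence of
self-adjoint contractions $X_n(o_r)$, $n\geq1$, generating $\cA_0(o_r)$. They
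are invariant under $R$, so $X_n(so_r)\defi\alpha_s(X_n(o_r))$ is well defined
for $s\in\cP$. Choose nonzero, continuous, odd real functions $\varphi_n$ on
$\mathbb{R}$, with $|\varphi_n|\leq2^{-n}$ and with pairwise disjoint supports
contained in $(-1,1)$. For a $1$--simplex $b$ whose faces have upper tips $y$
and $y'$, put
\[
 \chi(b)\defi\min\big\{1,\ \max\{0,\,-(y-y')^2\}\big\}.
\]
This function is continuous, and invariant under $\cP$ and under reversal. It
vanishes unless $b$ is transverse, because the upper tips of nested double
cones are causally related. Define
\begin{equation}
\label{formula}
 u(b)\defi\exp\Big(i\,\chi(b)\sum_{n\geq1}\varphi_n(\theta(b))\,X_n(|b|)\Big),
 \qquad b\in\Si_1(K).
\end{equation}
At most one term of the sum is nonzero. Reversing $b$ changes the sign of the
exponent, and $u(b)=1$ for inflating $b$. So $u\in\Urm^1(K,\imath)$. The
connection is covariant by construction. Since $u(b)\in\cA(|b|)$, it is causal
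and $L_u(o)''\subseteq\cA(o)$.

For the opposite inclusion fix $r$ and $n$, and take $\theta_0\in(0,1)$ with
$\varphi_n(\theta_0)\neq0$. Put $r'=(1-\theta_0)r/4$ and $r''=r'+\theta_0r$.
As $r'+r''<r$, the time zero ball of radius $r$ contains two disjoint balls of
radii $r'$ and $r''$. The double cones over them have spacelike separated
upper tips. They are thus the faces of a $1$--simplex $b$ with $|b|=o_r$,
$\theta(b)=\theta_0$ and $\chi(b)>0$. Then $u(b)=\exp(itX_n(o_r))$ with
$0<|t|\leq1$, and functional calculus gives $X_n(o_r)\in L_u(o_r)''$. By
covariance, $\cA_0(a)\subseteq L_u(a)''\subseteq L_u(o)''$ whenever
$a\subseteq o$. Proposition \ref{scalars} now yields $L_u(o)''=\cA(o)$.

Assume that $\cA$ is inner continuous. Averaging over $R$ is a normal map, so
$\cA_0(o_r)$ is generated by the $\cA_0(o_q)$ with $q<r$ rational. Choose a
sequence of pairs $(q_n,Y_n)$, with $q_n$ a positive rational and $Y_n$ a
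self-adjoint contraction, such that for each rational $q>0$ the $Y_n$ with
$q_n=q$ generate $\cA_0(o_q)$. In the construction above we may then take
\[
 X_n(o_r)=\min\big\{1,\ \max\{0,\,r-q_n\}\big\}\ Y_n.
\]
We can write $o=s(o)\,o_{r(o)}$ with $s(o)$ depending continuously on $o$, by
taking a pure boost followed by a translation. Hence each $o\mapsto X_n(o)$ is
strongly continuous. The series in (\ref{formula}) converges uniformly in
norm, and the exponential is strongly continuous on bounded sets. So $u$ is
strongly continuous.

Conversely, let $u$ be a strongly continuous connection as in the statement,
and let $|b|\subseteq o_r$. For $0<\mu<1$ the dilated simplex $\mu b$ has
support in $o_{\mu r}$, so $u(\mu b)\in\cA(o_{\mu r})$. As $\mu\to1$,
$u(\mu b)$ tends strongly to $u(b)$. These operators $u(b)$ generate
$\cA(o_r)$, and so the net is inner continuous.
\end{proof}

\begin{oss}
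The closest earlier results are those of Ciolli, Ruzzi and Vasselli. They
associate causal and covariant connections with Hermitian scalar fields
\cite{CRV1}, and causal and covariant systems of connections with the
electromagnetic field \cite{CRV2}. Formula (\ref{formula}) shares with their
constructions the idea of exponentiating a localized operator which changes
sign under reversal. Here the operator is built from the net alone, and the
holonomies recover each local algebra exactly.
\end{oss}

\section{Conclusions and outlook}

The holonomy problem over a poset has a complete answer. A bundle contributes
its monodromy group, a connection adds $\nu(K)$ arbitrary values of the
curvature, and the two holonomy groups are generated by these data. For a base
of a manifold, the only constraint apart from cardinality is that the
surjection from the fundamental group onto $H_u/H_u^0$ must lift to $H_u$. As
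smooth connections need not obey it, a theory over posets reproducing all
smooth holonomy would require a more general notion of bundle.

For quantum field theory, Theorem \ref{HK} shows that being generated by the
holonomies of a causal and covariant connection does not distinguish gauge
theories from other vacuum nets. Asking the connection to be continuous adds
only inner continuity of the net. A structural characterization along these
lines must therefore impose further conditions. A natural candidate, which we
have not studied, is a relation between the holonomy of a loop and those of its
subdivisions.

\end{document}
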